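\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{outline}{Outline of the paper}
\newtheorem*{connot}{Conventions and Notation}
\DeclareMathOperator{\pd}{\mathsf{pdim}}
\DeclareMathOperator{\fd}{\mathsf{fdim}}
\DeclareMathOperator{\id}{\mathsf{idim}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\silp}{\mathsf{silp}}
\DeclareMathOperator{\spli}{\mathsf{spli}}
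\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\smod}{\mathsf{mod}}
\DeclareMathOperator{\gd}{\mathsf{gl.dim}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lsg}{\mathbb{L}_{\mathsf{sg}}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\Kac}[1]{\mathsf{K}_{\mathsf{ac}}(\mathsf{Inj}\,#1)}
\newcommand{\uG}{\underline{\mathsf{Gproj}}\,}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\sfl}{\mathsf{l}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\NN}{\mathsf{N}}

\begin{document}

\title{Cleft extensions with nilpotent kernel and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostas compared Gorensteinness and singularity categories along a cleft extension $\La=\Ga\oplus M$ in which the bimodule $M$ is perfect and tensor nilpotent. We assume only that $M$ is a nilpotent ideal. His diagram of singularity categories exists as soon as $\Ga$ has finite projective dimension over $\La$ on both sides, and for Artin algebras this condition is necessary. Under it, Gorensteinness ascends and descends with sharp bounds. We also give a necessary and sufficient condition for restriction to be a singular equivalence. Kostas's criterion, the vanishing of $-\otimes^{\LL}_\Ga M$ on the singularity category, remains valid for graded extensions. We show that it fails in general, even for Iwanaga-Gorenstein algebras.
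\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The singularity category $\Dsg(\La)$ of a Noetherian ring is the quotient of its bounded derived category by the perfect complexes \cite{Bu}. It contains the stable category $\uG\La$ of Gorenstein projective modules, and it sits inside Krause's big singularity category $\Kac{\La}$ \cite{Kr}. We compare these three categories along a \emph{cleft extension}, that is, a ring $\La=\Ga\oplus M$ where $\Ga$ is a subring and $M$ is an ideal.

Write $\ii$ and $\ee$ for restriction along $\La\to\Ga$ and $\Ga\to\La$. Then $\ee\ii=\mathsf{Id}$, and there are adjoint triples $(\qq,\ii,\pp)$ and $(\sfl,\ee,\rr)$, where $\qq=-\otimes_\La\Ga$ and $\sfl=-\otimes_\Ga\La$. Put $\FF=-\otimes_\Ga M$ and $\FF'=\Hom_\Ga(M,-)$, so that $\ee\sfl\simeq\mathsf{Id}\oplus\FF$ and $\ee\rr\simeq\mathsf{Id}\oplus\FF'$.

Kostas \cite[Theorems A and B]{K}, building on \cite{CL,OPS}, works under the hypothesis
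\begin{equation}\label{K}
\begin{gathered}
\pd M_\Ga<\infty,\qquad \fd{}_\Ga M<\infty,\qquad M^{\otimes n}=0\text{ for some }n,\\
\Tor^\Ga_i(M,M^{\otimes j})=0\text{ for all }i,j\geq1 .
\end{gathered}
\end{equation}
He relates the three categories of $\La$ and $\Ga$ by a diagram of adjoint functors, and proves that $\La$ is Iwanaga-Gorenstein if and only if $\Ga$ is. He also proves that $\ee$ is a singular equivalence when the functor $\Lsg\FF$, induced by $\LL\FF$ on $\Dsg(\Ga)$, vanishes. Tensor nilpotence is a severe restriction. If $\Ga$ is the semisimple part of a bound quiver algebra, it excludes all oriented cycles, even when the global dimension is finite.
\[ *\ \ *\ \ * \]

Throughout this paper, \emph{$M$ is only assumed to be nilpotent as an ideal}. For Artin algebras this means $M\subseteq\rad\La$. The relevant invariants are
\[
a=\pd\Ga_\La\qquad\text{and}\qquad b=\fd{}_\La\Ga .
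\]
Both are finite under \eqref{K}, and in many other cases; see Proposition~\ref{compare} and Example~\ref{tensor}.

\begin{thmA}
Let $\La$ be Noetherian and let $a,b<\infty$. There is a commutative diagram of triangle functors
\[
\begin{tikzcd}[column sep=large,row sep=large]
\uG\Ga\arrow[d,hook] & \uG\La\arrow[l,"\qq"']\arrow[d,hook] & \uG\Ga\arrow[l,"\sfl"']\arrow[d,hook]\\
\Dsg(\Ga)\arrow[r,"\ii"']\arrow[d,hook] & \Dsg(\La)\arrow[r,"\ee"']\arrow[l,bend right=20,"\Lsg\qq"']\arrow[d,hook] & \Dsg(\Ga)\arrow[l,bend right=20,"\Lsg\sfl"']\arrow[d,hook]\\
\Kac{\Ga}\arrow[r,"\lambda\ii" description] & \Kac{\La}\arrow[r,"\lambda\ee" description]\arrow[l,bend right=20]\arrow[l,bend left=20,"\pp"] & \Kac{\Ga}\arrow[l,bend right=20]\arrow[l,bend left=20,"\rr"]
\end{tikzcd}
\]
in which consecutive horizontal functors compose to the identity, and each functor is left adjoint to the one drawn directly below it in the same row. For Artin algebras, the functors $\ii$ and $\LL\qq$ induce functors on singularity categories only if $a,b<\infty$.
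\end{thmA}

Here $\lambda$ is the left adjoint of $\mathsf K(\mathsf{Inj})\hookrightarrow\mathsf K(\mathsf{Mod})$. These are the horizontal arrows that are unconditional in \cite[Theorem A]{K}; we make no claim about the dashed ones there.

Call a bounded above complex of finitely generated modules \emph{weakly perfect} if each morphism from it to a bounded such complex factors through a perfect complex. For an Iwanaga-Gorenstein ring, let $d(\La)$ be its self-injective dimension.

\begin{thmB}
The following hold.
\begin{itemize}
\item[(i)] $\La$ is right Gorenstein and at least one of $a,b$ is finite if and only if $\Ga$ is right Gorenstein and both $a,b$ are finite. If so, and $\La$ is two-sided Noetherian, then
\[ d(\Ga)\leq d(\La)\leq d(\Ga)+\min\{a,b\}. \]
Both bounds are attained.
\item[(ii)] Let $\La$ be Noetherian. Then $\ee$ induces an equivalence $\Dsg(\La)\to\Dsg(\Ga)$ if and only if $X\otimes^{\LL}_\La M$ is weakly perfect for every $X\in\smod\La$.
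\item[(iii)] Let $\La$ be Noetherian and $a,b<\infty$. Then $\lambda\ee$ is an equivalence of big singularity categories if and only if $\ee$ is a singular equivalence.
\item[(iv)] In the setting of \textup{(iii)}, the conditions $\Lsg\FF=0$ and $\lambda\FF'=0$ are equivalent, and they hold if $\ee$ is a singular equivalence. The converse holds if $\LL\FF$ is nilpotent, or if $\La$ is positively graded with $\La_0=\Ga$ and $\La_{>0}=M$.
\end{itemize}
\end{thmB}

This contains \cite[Theorem B]{K}. One would like the converse in (iv) for all extensions with $a,b<\infty$, since Kostas's theorem would then hold word for word under the optimal hypothesis. That statement is false.

\begin{thmC}
Over any algebraically closed field there is a cleft extension $\La=\Ga\oplus M$ of finite dimensional algebras with the following properties.
\begin{itemize}
\item[(i)] $\La$ is Iwanaga-Gorenstein and $\Ga$ is self-injective.
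\item[(ii)] $M\subseteq\rad\La$ and $a,b<\infty$.
\item[(iii)] $M$ is a projective $\Ga$-bimodule, and $\Lsg\FF=0$.
\item[(iv)] The functor $\ee\colon\Dsg(\La)\to\Dsg(\Ga)$ has nonzero kernel.
\end{itemize}
\end{thmC}

In particular, $\ee$ need not reflect finite projective dimension when $a,b<\infty$. Under \eqref{K} it does \cite[Proposition 4.10]{K}, and that is the main tool of \cite{K}. Our arguments use $\LL\qq$ and the powers of the ideal $M$ instead.
\[ *\ \ *\ \ * \]

The closest earlier work after \cite{K} is the following.
\begin{itemize}
\item The hypothesis $a,b<\infty$ appears in work of Giatagantzidis \cite{G}. For artinian rings he shows that it preserves finiteness of the finitistic and global dimensions, and for Artin algebras that it follows from \eqref{K}.
\item Liang, Ma and Yang \cite{LMY} bound Gorenstein global dimensions when $M$ is tensor nilpotent and projective on both sides. Minamoto and Yamaura \cite{MY} study Gorensteinness of trivial extensions through derived tensor powers.
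\item Bimodule conditions for a homomorphism of finite dimensional algebras to induce a singular equivalence are given in \cite{Ch,OPS,CHQW,QXZZ,HQW}. Theorem B(ii) needs no base field and no finiteness on the left.
\item Qin \cite{Q} describes the Gorenstein projective modules when $M^2=0$, under compatibility conditions, and leaves the case $M^2\neq0$ open. Theorem~\ref{GP} describes them whenever $a,b<\infty$.
\end{itemize}

\begin{outline}
Section 2 builds projective and injective $\La$-modules from those of $\Ga$. Section 3 proves Theorem B(i). Sections 4, 5 and 6 treat the middle, top and bottom rows of Theorem A, together with the rest of Theorem B. Section 7 proves Theorem C.
\end{outline}

\begin{connot}
Modules are right modules and Noetherian means right Noetherian, unless stated otherwise. We fix $s$ with $M^s=0$. For a class $\mathcal S$ in a triangulated category, $\langle\mathcal S\rangle$ is its closure under extensions and direct summands, but not under shifts. For Noetherian $\La$ we write $\Db(\La)=\Db(\smod\La)$. The \emph{fibre} of a morphism is its cone shifted by $[-1]$.
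\end{connot}

\section{Cleft extensions with nilpotent kernel}

The rings in this section are arbitrary. We begin with a change of rings estimate.

\begin{lem}\label{change}
For every $\Ga$-module $Y$,
\[
\pd Y\leq\pd\ii Y\leq\pd Y+a,\qquad \id Y\leq\id\ii Y\leq\id Y+b .
\]
\end{lem}
\begin{proof}
Since $\ee$ is exact and $\ee\ii=\mathsf{Id}$, the maps $\Ext^n_\Ga(Y,Y')\to\Ext^n_\La(\ii Y,\ii Y')$ are injective. This gives the lower bounds. For the first upper bound, apply $\ii$ to a projective resolution. For the second, use $\Ext^n_\La(X,\ii Y)\cong\Hom(\LL\qq X,Y[n])$, noting that $\LL\qq X$ has cohomology in degrees $[-b,0]$.
\end{proof}

Put $\NN=-\otimes^{\LL}_\La M$. For $X\in\mathsf D(\La)$ there is a triangle
\begin{equation}\label{tri}
\NN X\longrightarrow X\longrightarrow\ii\,\LL\qq X\longrightarrow\NN X[1]
\end{equation}
whose second map is the unit. The next lemma is the standard tower argument for nilpotent maps; compare descendability in \cite{Ma}.

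\begin{lem}\label{tower}
Every $X\in\mathsf D(\La)$ lies in $\langle\,\ii\,\LL\qq\,\NN^jX\mid 0\leq j<s\,\rangle$.
\end{lem}
\begin{proof}
Choose semi-projective resolutions $P_j$ of $\NN^jX$. The map $\NN^{j+1}X\to\NN^jX$ is represented by a chain map $P_{j+1}\to P_jM\subseteq P_j$. The composite $P_s\to P_0$ therefore has image in $P_0M^s=0$. So $X$ is a summand of the cone of $\NN^sX\to X$. By \eqref{tri} and the octahedral axiom, this cone is an iterated extension of the listed objects.
\end{proof}

\begin{prop}\label{build}
Let $Q$, $F$ and $J$ range over the projective right, flat left and injective right $\Ga$-modules, respectively.
\begin{itemize}
\item[(i)] If $a<\infty$, every $\La$-module of finite projective dimension lies in $\langle\ii Q[j]\mid j\geq0\rangle$.
\item[(ii)] If $b<\infty$, every flat left $\La$-module lies in $\langle\ii F[j]\mid j\geq0\rangle$, and every injective $\La$-module lies in $\langle\ii J[-j]\mid j\geq0\rangle$.
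\end{itemize}
\end{prop}
\begin{proof}
(i) We have $\pd M_\La<\infty$. Hence $\NN$ preserves the class of objects represented by bounded complexes of projectives in degrees $\leq0$. The functor $\LL\qq$ sends this class to the corresponding class over $\Ga$. Now apply Lemma~\ref{tower}.

(ii) We have $\fd{}_\La M<\infty$, and flat modules are filtered colimits of finitely generated free modules. So the same argument applies to left modules, with flat complexes in place of projective ones. Finally, put $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Every injective module is a summand of $P^+$ for some free left module $P$, and each $F^+$ is injective.
\end{proof}

\begin{cor}\label{overGamma}
If $a<\infty$, then $\pd\La_\Ga<\infty$, and $\pd\ee P\leq\pd\La_\Ga$ for every projective $\La$-module $P$. If $b<\infty$, then $\fd{}_\Ga\La<\infty$, and $\id\ee I\leq\fd{}_\Ga\La$ for every injective $\La$-module $I$.
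\end{cor}
\begin{proof}
Apply Proposition~\ref{build} to the module $\La$ and restrict to $\Ga$. The last bound follows from $\Ext^n_\Ga(Y,\ee I)\cong\Hom(\LL\sfl Y,I[n])$.
\end{proof}

We now compare our hypothesis with \eqref{K}. Under \eqref{K} we have $(\LL\FF)^j\Ga\cong M^{\otimes j}$ by \cite[Lemma 3.16]{K}, so $\LL\FF$ is nilpotent. The following therefore applies.

\begin{prop}\label{compare}
Consider any cleft extension with $\pd M_\Ga<\infty$, $\fd{}_\Ga M<\infty$ and $(\LL\FF)^n=0$. Then $M^n=0$ and $a,b<\infty$. Moreover, every $X\in\mathsf D(\La)$ lies in $\langle\,\LL\sfl\,(\LL\FF)^j\ee X[j]\mid0\leq j<n\,\rangle$.
\end{prop}
\begin{proof}
We have $M^{\otimes n}=\mathsf H^0((\LL\FF)^n\Ga)=0$, so $M^n=0$. Put $X_0=X$, and let $X_{j+1}$ be the fibre of the counit $\LL\sfl\,\ee X_j\to X_j$. After applying $\ee$, this map is split by the unit, whose cone is $\LL\FF\,\ee X_j$. Hence $\ee X_j\cong(\LL\FF)^j\ee X$ and $X_n=0$, which proves the last claim.

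Taking $X=\ii\Ga$ gives $a<\infty$. For a module $X$, applying $\LL\qq$ shows that $\LL\qq X$ lies in $\langle(\LL\FF)^j\ee X[j]\mid 0\leq j<n\rangle$. Its cohomology is thus bounded independently of $X$, so $b<\infty$.
\end{proof}

\begin{exmp}\label{tensor}
Let $A$ be a bound quiver algebra of finite global dimension over a field $k$, and let $R\neq0$ be a finite dimensional $k$-algebra. Then $\La=R\otimes_kA$ is a cleft extension of $\Ga=R\otimes_kA/\rad A$, with $a=b=\gd A$. If the quiver has an oriented cycle, no tensor power of $M=R\otimes_k\rad A$ vanishes, so \eqref{K} fails.
\end{exmp}

\section{Gorenstein rings}

Let $\silp\La$ be the supremum of the injective dimensions of the projective modules. Let $\spli\La$ be the supremum of the projective dimensions of the injective modules. The ring is \emph{right Gorenstein} if both are finite, and then they are equal \cite{BR}.

A module of finite projective dimension has injective dimension at most $\silp\La$, and dually \cite[Lemma 4.2]{K}. A two-sided Noetherian ring is right Gorenstein if and only if it is Iwanaga-Gorenstein \cite[Proposition 4.17]{K}, and then $d(\La)=\silp\La$.

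\begin{thm}\label{gor}
The following hold.
\begin{itemize}
\item[(i)] If $a<\infty$, then $\silp\Ga\leq\silp\La\leq\silp\Ga+b$.
\item[(ii)] If $b<\infty$, then $\spli\Ga\leq\spli\La\leq\spli\Ga+a$.
\item[(iii)] If $\La$ is right Gorenstein, then $a<\infty$ if and only if $b<\infty$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Let $Q$ be a projective $\Ga$-module. Then $\pd\ii Q<\infty$, so $\id Q\leq\id\ii Q\leq\silp\La$ by Lemma~\ref{change}.

By the same lemma, $\Hom(X,\ii Q[j][n])=0$ for all modules $X$, all $j\geq0$ and all $n>\silp\Ga+b$. By Proposition~\ref{build}(i), this vanishing persists when $\ii Q[j]$ is replaced by any projective $\La$-module.

(ii) Let $J$ be an injective $\Ga$-module. Then $\id\ii J<\infty$, so $\pd J\leq\pd\ii J\leq\spli\La$. Also $\Hom(\ii J[-j],X[n])=0$ for all modules $X$, all $j\geq0$ and all $n>\spli\Ga+a$. Apply Proposition~\ref{build}(ii).

(iii) Suppose $a<\infty$. The injective module $({}_\La\La)^+$ has finite projective dimension over $\La$, and hence over $\Ga$ by Corollary~\ref{overGamma}. So does its $\Ga$-summand $({}_\Ga\Ga)^+$. By Lemma~\ref{change}, $\ii(\Ga^+)$ has finite projective dimension, and hence finite injective dimension. But $\id\ii(\Ga^+)=b$.

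Suppose $b<\infty$. Then $\ee\La$ has finite injective dimension by Corollary~\ref{overGamma}, and so does its summand $\Ga$. Hence $\ii\Ga$ has finite injective dimension, and therefore finite projective dimension.
\end{proof}

Together with the next example, this proves Theorem B(i).

\begin{exmp}
In Example~\ref{tensor}, take $R$ to be Iwanaga-Gorenstein. Self-injective dimension is additive on tensor products, so $d(\La)=d(\Ga)+\gd A$. This attains the upper bound. The lower bound is attained by $\La=R\times A$ and $\Ga=R\times A/\rad A$ whenever $d(R)\geq\gd A$.

Nilpotence of the ideal cannot be dropped. For any $k$-algebra $R$, the ring $k\times R$ is a cleft extension of $k$ with $a=b=0$.
\end{exmp}

For comparison, \cite[Proposition 4.3]{K} gives $\silp\Ga-n+1\leq\silp\La\leq\silp\Ga+n+t$. Here $\FF^t=0$, and $\LL_p\FF^q=0$ for $p,q\geq1$ with $p+q>n$. In that setting the proof of Proposition~\ref{compare} gives $b\leq\max\{n,t-1\}$.

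\section{Singularity categories}

In this section $\La$ is Noetherian. Each layer $M^j/M^{j+1}$ is then a finitely generated $\Ga$-module. So $\Ga$ is Noetherian, and $\ii,\ee,\qq,\sfl$ preserve finitely generated modules. The filtration by the submodules $XM^j$ shows that $\ii(\smod\Ga)$ generates $\Db(\La)$ as a triangulated category.

\subsection{The middle row}

\begin{prop}\label{middle}
If $a,b<\infty$, the middle row of Theorem A exists. For Artin algebras, $a,b<\infty$ holds if and only if $\ii$ preserves perfect complexes and $\LL\qq$ preserves $\Db$.
\end{prop}
\begin{proof}
By \cite[Proposition 6.3]{K}, it suffices that $\ii$ and $\ee$ send projectives to modules of finite projective dimension, and that $\LL_n\qq$ and $\LL_n\sfl$ vanish for large $n$. This holds by assumption and Corollary~\ref{overGamma}. For the converse, consider $\ii\Ga$ and $\LL\qq(\La/\rad\La)$.
\end{proof}

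\subsection{A criterion for singular equivalence}
We make no assumption on $a$ or $b$ here. The category $\Dsg(\La)$ is a full subcategory of
\[ \mathcal Q(\La)=\mathsf D^-(\smod\La)/\mathsf K^{\mathsf b}(\mathsf{proj}\,\La). \]
By the calculus of fractions, $W$ is weakly perfect if and only if $\Hom_{\mathcal Q(\La)}(W,Y)=0$ for all $Y\in\Dsg(\La)$. So the weakly perfect complexes form a thick subcategory. The bounded ones are exactly the perfect complexes.

\begin{lem}\label{weak}
Let $a<\infty$ and $W\in\mathsf D^-(\smod\Ga)$. Then $W$ is weakly perfect if and only if $\ii W$ is.
\end{lem}
\begin{proof}
Both $\ii$ and $\ee$ preserve perfect complexes. Suppose $\ii W$ is weakly perfect and $f\colon W\to Y$ has bounded target. Then $\ii f$ factors through a perfect complex, and hence so does $f=\ee\ii f$.

Conversely, a morphism from $\ii W$ to a bounded complex factors through $\ii(\tau_{\geq-n}W)$ for some $n$. If $W$ is weakly perfect, then $W\to\tau_{\geq-n}W$ factors through a perfect complex.
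\end{proof}

\begin{thm}\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(i)] $\ee$ preserves perfect complexes and induces an equivalence $\Dsg(\La)\to\Dsg(\Ga)$.
\item[(ii)] $X\otimes^{\LL}_\La M$ is weakly perfect for every $X\in\smod\La$.
\end{itemize}
\end{thm}
\begin{proof}
Each condition implies $a<\infty$. For (i), note that $\ee(\ii\Ga)=\Ga$ is perfect. For (ii), take $X=\La$. So we may assume $a<\infty$, and then $\ii$ and $\ee$ induce functors on singularity categories.

Since $\ee\ii=\mathsf{Id}$, condition (i) says that $\ii$ is an equivalence. As the image of $\ii$ generates $\Dsg(\La)$ as a triangulated category, this holds if and only if $\ii$ is fully faithful.

The adjunction $(\LL\qq,\ii)$ descends to $\mathcal Q(\La)$ and $\mathcal Q(\Ga)$. Hence $\ii$ is fully faithful on $\Dsg(\Ga)$ if and only if, for each $Y\in\Db(\Ga)$, the cone $W_Y$ of the counit $\LL\qq\,\ii Y\to Y$ is weakly perfect. The composite $\ii Y\to\ii\,\LL\qq\,\ii Y\to\ii Y$ is the identity. So \eqref{tri} and the octahedral axiom give $\ii W_Y\cong\NN(\ii Y)[2]$. By Lemma~\ref{weak}, condition (i) holds if and only if every $\NN(\ii Y)$ is weakly perfect. This is (ii), because the objects $\ii Y$ generate $\Db(\La)$.
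\end{proof}

For algebras, the criterion becomes a bimodule condition.

\begin{cor}\label{bimod}
Let $\La=\Ga\oplus M$ be a cleft extension of finite dimensional algebras over a perfect field, with $M\subseteq\rad\La$. Then $\pd_{\La^e}M<\infty$ if and only if $b<\infty$ and $\ee$ induces a singular equivalence.
\end{cor}
\begin{proof}
Put $S=\La/\rad\La$. Then $\pd_{\La^e}M<\infty$ if and only if $S\otimes^{\LL}_\La M\otimes^{\LL}_\La S$ is bounded. This holds if and only if $\NN X$ is perfect for all $X\in\smod\La$, and it implies $b<\infty$. When $b<\infty$, each $\NN X$ is bounded, so it is perfect as soon as it is weakly perfect.
\end{proof}

The same argument shows that $\Lsg\FF=0$ is equivalent to $\pd_{\Ga^e}M<\infty$. Thus Kostas's criterion measures $M$ over $\Ga^e$, whereas the general criterion measures it over $\La^e$.

\subsection{When the vanishing of $\Lsg\FF$ suffices}

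\begin{thm}\label{graded}
Let $a,b<\infty$. If $\ee$ is a singular equivalence, then $\Lsg\FF=0$. The converse holds in each of the following cases.
\begin{itemize}
\item[(a)] $\LL\FF$ is nilpotent.
\item[(b)] $\La=\bigoplus_{j\geq0}\La_j$ is graded, with $\La_0=\Ga$ and $\La_{>0}=M$.
\end{itemize}
\end{thm}
\begin{proof}
The unit of $(\Lsg\sfl,\ee)$ is the inclusion $\mathsf{Id}\to\mathsf{Id}\oplus\Lsg\FF$. So $\Lsg\FF=0$ if and only if $\Lsg\sfl$ is fully faithful, which gives the first claim. For the converse it suffices to show that $\ee$ has zero kernel on $\Dsg(\La)$. By adjunction, this follows if the thick subcategory $\mathcal T$ generated by $\LL\sfl(\Db(\Ga))$ is all of $\Db(\La)$. In case (a) this is Proposition~\ref{compare}.

In case (b), the modules $\ii Y$ are gradable. So it suffices to show that $\mathcal T$ contains every bounded complex $X$ of finitely generated graded modules. Since $b<\infty$, the cohomology of $\LL\qq X$ lies in finitely many internal degrees, and we induct on their number.

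Suppose $X\neq0$, and let $m$ be the least internal degree occurring in its cohomology. Then $X$ has a projective resolution generated in degrees $\geq m$, so $(\LL\qq X)_m\cong X_m\neq0$. The natural map $X_m\otimes^{\LL}_\Ga\La\to X$ has source in $\mathcal T$. Under $\LL\qq$ it becomes the inclusion of the summand $(\LL\qq X)_m$. Its cone is bounded and involves fewer internal degrees after applying $\LL\qq$, so it lies in $\mathcal T$ by induction.
\end{proof}

\section{Gorenstein projective modules}

The top row of Theorem A comes from the following result, which holds for arbitrary rings. For ascent and descent of finitely generated modules along ring homomorphisms, compare \cite{LR}.

\begin{thm}\label{GP}
Let $a,b<\infty$. Then $\sfl$ and $\qq$ preserve Gorenstein projective modules, and their higher derived functors vanish on them. Conversely, let $X$ be a $\La$-module such that $X/XM$ is Gorenstein projective over $\Ga$ and $\Tor^\La_n(X,\Ga)=0$ for all $n\geq1$. Then $X$ is Gorenstein projective.
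\end{thm}
\begin{proof}
By \cite[Proposition 7.4]{K}, a left adjoint has the first two properties provided that its derived functors vanish in large degrees, and its right adjoint is exact and sends projectives to modules of bounded projective dimension. Corollary~\ref{overGamma} and the assumption give this for $\sfl$ and $\qq$.

For the converse, let $\mathcal X$ be the class of $X\in\mathsf D^-(\La)$ for which $\LL\qq X$ is a Gorenstein projective module. Let $X\in\mathcal X$. By adjunction and Proposition~\ref{build}(i),
\begin{equation}\label{van}
\Hom(X,W[n])=0\quad\text{for all }n\geq1\text{ and all modules }W\text{ with }\pd W<\infty .
\end{equation}
For a flat left $\Ga$-module $F$, the complex $X\otimes^{\LL}_\La\ii F\cong\LL\qq X\otimes_\Ga F$ is concentrated in degree $0$. Apply Proposition~\ref{build}(ii) to ${}_\La\La$. It shows that $X$ has cohomology in degrees $[-c,0]$, with $c$ independent of $X$.

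Embed $\LL\qq X$ in a projective module $Q$ with Gorenstein projective cokernel, and put $P=\sfl Q$. Since $\pd PM<\infty$, by \eqref{van} the adjoint map $X\to\ii Q=P/PM$ lifts to $P$. The cone of the lift again belongs to $\mathcal X$.

Iterating gives triangles $X_n\to P_n\to X_{n+1}\to X_n[1]$, with $X_0=X$, $X_n\in\mathcal X$ and $P_n$ projective. For $m\geq1$ we get
\[ \mathsf H^{-m}(X_n)\cong\mathsf H^{-m-1}(X_{n+1})\cong\cdots\cong\mathsf H^{-m-c}(X_{n+c})=0 . \]
So every $X_n$ is a module, and the triangles are short exact sequences. Splice them with a projective resolution of $X$. By \eqref{van}, the result is totally acyclic.
\end{proof}

Recall that a Noetherian ring is \emph{CM-free} if its finitely generated Gorenstein projective modules are projective. In \cite[Section 7]{K}, ascent of this property requires an additional hypothesis on $\ee$.

\begin{cor}
Let $\La$ be Noetherian and $a,b<\infty$. Then $\La$ is CM-free if and only if $\Ga$ is.
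\end{cor}
\begin{proof}
Descent follows from $\qq\sfl\simeq\mathsf{Id}$. Suppose $\Ga$ is CM-free and $X$ is a finitely generated Gorenstein projective $\La$-module. Then $\LL\qq X$ is a projective module, so $\Ext^1_\La(X,\ii Y)=0$ for all $Y$. Every $\La$-module is a finite extension of modules $\ii Y$, so $X$ is projective.
\end{proof}

\section{Big singularity categories}

In this section $\La$ is Noetherian and $a,b<\infty$. The category $\Kac{\La}$ is compactly generated, and its compact objects are the summands of objects of $\Dsg(\La)$ \cite{Kr}.

\begin{proof}[Proof of Theorem A]
The middle row and the final assertion are Proposition~\ref{middle}. The top row and the upper squares follow from Theorem~\ref{GP}.

By \cite[Proposition 8.5]{K}, the bottom row exists under two conditions. First, $\mathbb R^n\rr$ and $\mathbb R^n\pp$ must vanish for large $n$. Second, $\ee$ and $\ii$ must send injectives to modules of bounded injective dimension. Since $\mathbb R^n\rr=\Ext^n_\Ga(\La,-)$ and $\mathbb R^n\pp=\Ext^n_\La(\Ga,-)$, both conditions follow from Lemma~\ref{change} and Corollary~\ref{overGamma}.

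The lower squares with $\lambda\ii$ and $\lambda\ee$ commute by \cite[Remark 8.7]{K}. These two functors preserve coproducts, so their left adjoints preserve compact objects. By Yoneda's lemma, the left adjoints therefore restrict to $\Lsg\qq$ and $\Lsg\sfl$.
\end{proof}

\begin{thm}\label{big}
The functor $\lambda\ee$ is an equivalence if and only if $\ee\colon\Dsg(\La)\to\Dsg(\Ga)$ is an equivalence. Moreover, $\lambda\FF'=0$ on $\Kac{\Ga}$ if and only if $\Lsg\FF=0$.
\end{thm}
\begin{proof}
If $\ee$ is an equivalence, then $\lambda\ee$ preserves coproducts and restricts to an equivalence between categories of compact generators. Hence it is an equivalence. If $\lambda\ee$ is an equivalence, then $\ee$ is fully faithful, and it is essentially surjective because $\ee\ii=\mathsf{Id}$.

Let $\ell$ be the left adjoint of $\lambda\ee$. The counit $\lambda\ee\,\rr\simeq\mathsf{Id}\oplus\lambda\FF'\to\mathsf{Id}$ is the projection. So $\lambda\FF'=0$ if and only if $\rr$ is fully faithful. In an adjoint triple this is equivalent to $\ell$ being fully faithful. The unit $\mathsf{Id}\to\lambda\ee\,\ell$ is a map of coproduct preserving functors, so it is invertible if and only if it is invertible on $\Dsg(\Ga)$. There its cone is $\Lsg\FF$.
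\end{proof}

Theorems~\ref{criterion}, \ref{graded} and \ref{big} prove parts (ii)--(iv) of Theorem B.

\section{A counterexample}

In this section $k$ is algebraically closed, algebras and modules are finite dimensional, and $D=\Hom_k(-,k)$. Gorenstein means Iwanaga-Gorenstein. A module is called \emph{perfect} if it has finite projective dimension, and \emph{singular} otherwise. A morphism in $\Db(A)$ is a \emph{singular isomorphism} if it is invertible in $\Dsg(A)$.

We start with a product $\Ga_0\times R$, where $\Dsg(R)$ is nonzero but has zero Grothendieck group. We then change the algebra, keeping its singularity category, until its singular simple modules match those of $\Ga_0$. The factor $\Dsg(R)$ becomes the kernel of $\ee$.

We use the following facts about a Gorenstein algebra $A$ \cite{AB,Bu}.
\begin{itemize}
\item[(G1)] A module is perfect if and only if it has finite injective dimension. Hence $D$ induces a duality between $\Dsg(A)$ and $\Dsg(A^{\mathsf{op}})$.
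\item[(G2)] Every module $Y$ fits into exact sequences
\[ 0\to Y\to L\to C\to0,\qquad 0\to K\to Z\to Y\to0, \]
with $L,Z$ perfect, $C$ Gorenstein projective and $K$ Gorenstein injective.
\item[(G3)] For $n\geq1$, the map $\Ext^n_A(Y,Y')\to\Hom_{\Dsg(A)}(Y,Y'[n])$ is bijective if $Y$ is Gorenstein projective or $Y'$ is Gorenstein injective.
\item[(G4)] Every object of $\Dsg(A)$ is isomorphic to a Gorenstein injective module. It is also isomorphic to a unique Gorenstein projective module without projective summands.
\end{itemize}

\subsection{Changing the simple modules}

\begin{defn}
An \emph{enlargement} of a Gorenstein algebra $A$ is a Gorenstein algebra $A'$ together with a fully faithful triangle functor $\Db(A)\to\Db(A')$ that preserves perfect complexes and induces an equivalence of singularity categories. We treat this functor as an inclusion.
\end{defn}

The first construction adjoins a heredity ideal in the sense of \cite{DR}. The singular equivalence it produces is a special case of \cite{Ch}.

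\begin{lem}\label{heredity}
Let $A$ be Gorenstein, and let $0\to Z\to Q_1\to Q_0\to N\to0$ be exact with $Q_0,Q_1$ perfect. Let $\eta\in\Ext^2_A(N,Z)$ be its class. There is an algebra $B$ with an idempotent $z$ such that
\[ B/BzB=A,\qquad zBz=k,\qquad Bz\otimes_kzB\cong BzB, \]
and such that restriction makes $B$ an enlargement of $A$. If $S_z$ is the top of $zB$, there are exact sequences
\[ 0\to Z\to zB\to S_z\to0,\qquad 0\to S_z\to D(Bz)\to N\to0, \]
whose Yoneda product is $\pm\eta$.
\end{lem}
\begin{proof}
Choose a vector space $V_1\supseteq Q_1$ and a linear surjection $V_1\to Q_0$ that extends $Q_1\to Q_0$ and has kernel $Z$. Put $V=V_1\oplus kw$ and $P=Z\oplus kw$, so that $V/P=Q_0$.

Let $B$ consist of the pairs $(c,\varphi)$, where $c\in A$ and $\varphi$ is a linear endomorphism of $V$ acting on the right, such that $\varphi$ preserves $Q_1$ and $P$ and acts as $c$ on both $Q_1$ and $V/P$. The projection $B\to A$ is surjective. Indeed, define $\varphi$ on a complement of $Q_1$ by lifting the action of $c$ on $Q_0$. Its kernel is $J=\Hom_k(V/Q_1,P)$.

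Let $z\in J$ be the projection onto $kw$ along $V_1$. Then $zB\cong P$, $D(Bz)\cong V/Q_1$, $zBz=k$ and $J=BzB\cong Bz\otimes_kzB$. This gives the two short exact sequences. The two-term complex $P\oplus Q_1\to V$ maps quasi-isomorphically onto both
\[ [\,P\to V/Q_1\,]\qquad\text{and}\qquad[\,Q_1\to Q_0\,]. \]
Hence the Yoneda product is $\pm\eta$.

The ideal $J$ is idempotent and projective on both sides. So $\Db(A)\to\Db(B)$ is fully faithful \cite{DR}, and it preserves finite projective dimension and finite injective dimension. Its left adjoint $-\otimes^{\LL}_BA$ has invertible counit. The fibre of the unit at $Y$ is $Y\otimes^{\LL}_BJ$, which is perfect. So we obtain a singular equivalence.

Finally, $[\,zB\to D(Bz)\,]$ is isomorphic to $[\,Q_1\to Q_0\,]$, which has finite projective and injective dimension over $B$. Hence $\id zB<\infty$ and $\pd D(Bz)<\infty$. Now $B$ is an extension of $A$ and copies of $zB$, while $DB$ is an extension of $DA$ and copies of $D(Bz)$. So $B$ is Gorenstein.
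\end{proof}

The next lemma factors a given class in $\Ext^2$ through a new simple module. Its last step is a mutation of tilting modules, as in \cite{RS}.

\begin{lem}\label{key}
Let $A$ be Gorenstein, let $L\neq0$ and $Z$ be modules, and let $\xi\colon L\to Z[2]$ be a morphism. There are an enlargement $A'$, a simple $A'$-module $U$, and a factorisation
\[ L\xrightarrow{\ u\ }U\xrightarrow{\ v\ }Z[2] \]
of $\xi$ in which $v$ is a singular isomorphism. The other simple $A'$-modules are, without repetition:
\begin{itemize}
\item[(i)] one perfect module;
\item[(ii)] for each simple $A$-module $S$, the fibre $S'$ of $(uf_1,\dots,uf_m)\colon S\to U^m$, where $f_1,\dots,f_m$ is a basis of $\Hom_A(S,L)$.
\end{itemize}
In particular, $S'=S$ if $\Hom_A(S,L)=0$.
\end{lem}
\begin{proof}
\emph{Step 1: controlling the socle.} Take an exact sequence $0\to Z\to I^0\to I^1\to N_0\to0$ with $I^0,I^1$ injective. The class $\xi$ is its pullback along some map $L\to N_0$. Add the injective envelope of $L$ to the last two terms. This gives an exact sequence
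\[ 0\to Z\to Q_1\to Q_0\to N\to0 \]
with $Q_0,Q_1$ perfect and $L\subseteq N$, whose class restricts to $\xi$ on $L$. Choose linear forms $\phi_1,\dots,\phi_p$ on $N$ with common kernel $L$.

Apply Lemma~\ref{heredity} to the sequence $0\to A\xrightarrow{1}A\xrightarrow{0}(DA)^p\xrightarrow{1}(DA)^p\to0$. The result is the enlargement
\[
A_1=\begin{pmatrix}A\ltimes(A^p\otimes_kA)&A^p\\ A&k\end{pmatrix},
\]
in which the pairing $A\times A^p\to k$ is zero. Its new simple module is perfect, because the radical of its projective cover is $A$.

An $A_1$-module is a pair $(Y,W)$, consisting of an $A$-module and a vector space, together with linear maps $\phi_j\colon Y\to W$ and $\psi\colon W\to Y$ such that $\phi_j(\psi(W)A)=0$ for all $j$. The exact functor $(Y,W)\mapsto Y$ preserves projectives and is left inverse to the inclusion of $\smod A$. It therefore induces a singular equivalence. So $(Y,W)$ is perfect whenever $Y$ is.

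Choose $0\neq l\in L$, and let $\tilde N=(N,k)$ with the given forms $\phi_j$ and with $\psi(1)=l$. Let $\tilde Q_0=(Q_0,k)$ with the pulled back forms and with $\psi(1)$ a preimage of $l$. Then
\begin{equation}\label{seq}
0\to Z\to Q_1\to\tilde Q_0\to\tilde N\to0
\end{equation}
is an exact sequence of $A_1$-modules with perfect middle terms, and its class restricts to $\xi$ on $L\subseteq\tilde N$.

Since $\psi\neq0$, the new simple module does not embed in $\tilde N$. Any other simple submodule is killed by the $\phi_j$, so it lies in $L$. Hence $\Hom(S,\tilde N)=\Hom(S,L)$ for every simple $A_1$-module $S$.

\emph{Step 2: the new simple module.} Apply Lemma~\ref{heredity} to \eqref{seq}, obtaining $B$ and $z$. Put $U=S_z[1]$. The two short exact sequences give maps $\tilde N\to U\to Z[2]$. Let $u$ be the restriction of the first to $L$, and let $v$ be the second, with its sign chosen so that $vu=\xi$. The cone of $v$ is a shift of $zB$, so $v$ is a singular isomorphism. For a simple $A_1$-module $S$ we have $\Hom(S,D(Bz)[n])=0$ for all $n$. So $u$ induces an isomorphism
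\begin{equation}\label{homs}
\Hom(S,L)\cong\Hom(S,U).
\end{equation}

\emph{Step 3: tilting.} Put $P=(1-z)B$. Then $\Hom_B(zB,P)\cong D\tilde N\neq0$. Every nonzero map $zB\to P$ is injective, because $BzB\cong Bz\otimes_kzB$. So a left $\mathsf{add}\,P$-approximation of $zB$ gives an exact sequence
\[ 0\to zB\to P'\to C\to0 . \]
The approximation property gives $\Ext^1(C,P)=0$, and then $\Ext^1(C,C)=0$ since $\pd C\leq1$. Hence $E=P\oplus C$ is a tilting module.

Put $A'=\End_B(E)$, and identify $\Db(B)$ with $\Db(A')$ through $\mathbb R\!\Hom_B(E,-)$. Then $A'$ is Gorenstein and has as many simple modules as $B$ \cite{Ha}.

We have $\mathbb R\!\Hom(P,U)=0$ and $\mathbb R\!\Hom(C,U)\cong k$, so $U$ is a simple $A'$-module. Let $\varepsilon\in A'$ be the idempotent corresponding to $P$. The simple modules of $\varepsilon A'\varepsilon=(1-z)B(1-z)$ correspond to those of $A_1$. By counting, $U$ is the only simple $A'$-module killed by $\varepsilon$.

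Let $S$ be a simple $A_1$-module. Since $\Hom(zB,S)=0$, we have $\Ext^1(C,S)=0$, so $S$ is an $A'$-module. As $S\varepsilon$ is simple, $S$ has exactly one composition factor $S'$ other than $U$. Since $\Hom(U,S)=\Ext^{-1}_B(S_z,S)=0$, this factor is the socle of $S$. Since $\Ext^1(U,U)=\Ext^1_B(S_z,S_z)=0$, the quotient $S/S'$ is isomorphic to $U^m$ for some $m$. The components of $S\to U^m$ form a basis of $\Hom(S,U)$, and \eqref{homs} gives (ii). For the new simple module of $A_1$ we have $m=0$, which gives (i).
\end{proof}

\subsection{Two singular simple modules}

\begin{prop}\label{two}
Let $A$ be Gorenstein, and let $X\in\Dsg(A)$ satisfy $X[2]\cong X$. Suppose that $X$ generates $\Dsg(A)$ as a thick subcategory, and that $K_0(\Dsg(A))$ is infinite cyclic with generator $[X]$. Then $A$ has an enlargement with exactly two singular simple modules $X_0$ and $X_1$. They are isomorphic in $\Dsg(A)$ to $X$ and $X[1]$, respectively.
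\end{prop}
\begin{proof}
By Thomason's theorem \cite[Theorem 2.1]{Th}, a dense strictly full triangulated subcategory is determined by the image of its Grothendieck group. Hence $X$ generates $\Dsg(A)$ without taking summands. So every object $Y$ is an iterated extension of copies of $X$ and $X[1]$. Let $n(Y)$ be the least number of copies needed, with $n(0)=0$.

Suppose a simple module $S$ has $n(S)\geq2$. Choose a triangle $Y\to S\to X[j]\to Y[1]$ with $n(Y)<n(S)$. By (G3) and (G4), the map $S\to X[j]$ is represented by some $\xi\colon S\to Z[2]$ with $Z$ a module. Apply Lemma~\ref{key} with $L=S$. In the singularity category, $S$ is replaced by $S'\cong Y$, the new simple modules are isomorphic to $X[j]$ and $0$, and the others are unchanged. So the sum of $\max\{n(S)-1,0\}$ over all simple modules decreases.

After finitely many steps, every singular simple module is isomorphic to $X$ or $X[1]$. Both occur. Otherwise the class of the regular module, which is zero, would be a nonzero multiple of $[X]$.

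Now let $L$ be the sum of the simple modules isomorphic to $X$. Choose $Z$ Gorenstein injective with $Z[2]\cong X$, and choose $\xi\colon L\to Z[2]$ to be a singular isomorphism on each summand. Lemma~\ref{key} replaces all these summands by perfect simple modules, and adds exactly one singular simple module, $U\cong X$. Repeat this for $X[1]$.
\end{proof}

\begin{prop}\label{cycle}
Let $A$ be Gorenstein with exactly two singular simple modules $X_0,X_1$. Suppose that $X_0[1]\cong X_1$ and $X_1[1]\cong X_0$ in $\Dsg(A)$. Then there are a Gorenstein algebra $\La$ with exactly two singular simple modules, and an equivalence $\Dsg(A)\simeq\Dsg(\La)$ taking $X_0,X_1$ to them, such that both $\Ext^1_\La(X_0,X_1)$ and $\Ext^1_\La(X_1,X_0)$ contain singular isomorphisms.
\end{prop}
\begin{proof}
We use the following construction three times. Let $S\subseteq L$ be a simple submodule, and let $0\to K\to Z\to Y\to0$ be as in (G2). Suppose that $\gamma\colon S\to K[2]$ is a singular isomorphism whose composite with $K[2]\to Z[2]$ extends to a morphism $\xi\colon L\to Z[2]$.

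Apply Lemma~\ref{key} to $\xi$. Since $Z$ is perfect, so is $U$. Hence every new simple module of type (ii) maps to the corresponding old one by a singular isomorphism, and there are no further singular simple modules. We also have the following.
\begin{itemize}
\item[(a)] \emph{There is a singular isomorphism $S'\to Y[1]$.} Indeed, the composite $S'\to S\to K[2]\to Z[2]$ factors through $S'\to S\to U$, which is zero. So $S'\to K[2]$ lifts along the singular isomorphism $Y[1]\to K[2]$.
\item[(b)] \emph{A morphism $W\to S$ lifts to $S'$ if its composite with every map $S\to L$ is zero.} This follows from the definition of $S'$.
\end{itemize}
After each step we again call the singular simple modules $X_0$ and $X_1$.

\emph{Step 1: a singular isomorphism $\theta\colon X_0\to X_0[2]$.} Take $0\to X_0\to L\to C\to0$ as in (G2), and put $S=X_0$ and $Y=C$. In the singularity category we have $K\cong C[-1]\cong X_0\cong X_0[2]$. So $\gamma$ exists by (G3). The extension $\xi$ exists because $\Ext^3(C,Z)=0$.

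By (a) there is a singular isomorphism $X_0'\to C[1]$. Since $\Ext^1(C,L)=0$, by (b) the singular isomorphism $C[-1]\to X_0$ lifts to $X_0'$. The composite $X_0'\to C[1]\to X_0'[2]$ is the required $\theta$.

\emph{Step 2: a singular isomorphism $\alpha\colon X_0\to X_1[1]$.} Work over the opposite algebra, with $S=L=DX_1$ and $Y=DX_0$. Again $\gamma$ exists by (G3). The construction leaves the simple module $DX_0$ unchanged, so $D\theta$ survives. By (a) there is a singular isomorphism $(DX_1)'\to DX_0[1]$. Dualising gives an algebra with both $\theta$ and $\alpha$.

\emph{Step 3: a singular isomorphism $X_1\to X_0[1]$.} Let $0\to X_1\to L\to X_0\to0$ be the nonsplit extension defined by $\alpha$. Put $S=X_1$ and $Y=X_0$, and let $\delta\colon X_0\to K[1]$ be the connecting map.

By (G3) there is a singular isomorphism $\gamma\colon X_1\to K[2]$ with $\gamma[1]\circ\alpha=\delta[2]\circ\theta$ in the singularity category. By (G3) again, this equality holds in $\Ext^3(X_0,K)$. The right hand side becomes zero after composing with $K[3]\to Z[3]$. So $X_1\to Z[2]$ extends to $L$, and the construction applies.

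It leaves $X_0$ unchanged, because $\Hom(X_0,L)=0$. By (a) we obtain a singular isomorphism $X_1'\to X_0[1]$. The space $\Hom(X_1,L)$ is spanned by the inclusion, whose composite with $\alpha[-1]$ is zero. So by (b), $\alpha$ lifts to a singular isomorphism $X_0\to X_1'[1]$.
\end{proof}

\subsection{The cleft extension}

\begin{proof}[Proof of Theorem C]
Let $\Ga_0$ be the path algebra of the quiver $0\rightleftarrows1$ modulo all paths of length two. It is self-injective, with simple modules $S_0$ and $S_1$. Every object of $\Dsg(\Ga_0)$ is a sum of copies of $S_0\cong S_0[2]$ and $S_1\cong S_0[1]$. The space $\Hom_{\Dsg(\Ga_0)}(S_0,S_0[n])$ is $k$ for even $n$ and $0$ for odd $n$. The Grothendieck group of $\Dsg(\Ga_0)$ is infinite cyclic, generated by $[S_0]$.

Let $H$ be a path algebra of type $E_8$, with Cartan matrix $C$, and let $R=H\ltimes DH$. The algebra $R$ is symmetric and of finite representation type \cite{Ta}. Its Cartan matrix is
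\[ C+C^t=C\,(C^{-t}+C^{-1})\,C^t . \]
The middle factor is the Cartan matrix of the root system $E_8$, which has determinant $1$, and $\det C=1$. Hence $K_0(\Dsg(R))=0$. Let $G$ be the sum of the indecomposable nonprojective $R$-modules. Then $G\neq0$ and $G[1]\cong G$ in $\Dsg(R)$.

The object $X=(S_0,G)$ of $\Dsg(\Ga_0\times R)$ satisfies the hypotheses of Proposition~\ref{two}. Propositions~\ref{two} and \ref{cycle} give a Gorenstein algebra $\La$, which we may take to be basic, with
\[ \Dsg(\La)\simeq\Dsg(\Ga_0)\times\Dsg(R). \]
Its singular simple modules are $X_0\cong X$ and $X_1\cong X[1]$. For $j=0,1$ there is a perfect module $V_j$ of length two, with top $X_j$ and socle $X_{1-j}$. Choose a complete set of primitive orthogonal idempotents $\varepsilon_0,\dots,\varepsilon_{r+1}$, with $\varepsilon_0,\varepsilon_1$ corresponding to $X_0,X_1$.

\emph{The subalgebra.} Let $T$ be the Gorenstein projective module without projective summands that represents $(S_0,0)$. Then $\Omega^2T\cong T$ by (G4). Let $n\geq1$ and let $S$ be simple. By (G3), the space $\Ext^n_\La(T,S)$ is $k$ if $S=X_j$ with $j\equiv n\pmod 2$, and is zero otherwise. So the minimal projective resolution of $T$ has the periodic form
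\begin{equation}\label{res}
\cdots\xrightarrow{\ x\ }\varepsilon_0\La\xrightarrow{\ y\ }\varepsilon_1\La\xrightarrow{\ x\ }\varepsilon_0\La\longrightarrow T\longrightarrow0 .
\end{equation}
Here $x\in\varepsilon_0\La\varepsilon_1$ and $y\in\varepsilon_1\La\varepsilon_0$ act by left multiplication, and $xy=0=yx$. The idempotents together with $x$ and $y$ span a subalgebra $\Ga\cong\Ga_0\times k^r$.

\emph{The ideal.} Since $V_0$ is perfect, $\Ext^1(T,V_0)=0$. So the sequence
\[ V_0\varepsilon_0\xrightarrow{\ x\ }V_0\varepsilon_1\xrightarrow{\ y\ }V_0\varepsilon_0 \]
is exact. The second map is zero, because $V_0\varepsilon_1$ is the socle. Hence $x$ acts nontrivially on $V_0$. In the same way, $\Ext^2(T,V_1)=0$ shows that $y$ acts nontrivially on $V_1$.

Let $V$ be the direct sum of $V_0$, $V_1$ and the $r$ perfect simple modules. Then $V$ restricts to the regular $\Ga$-module. Let $M$ be the annihilator of $V$ in $\La$. The action of an element of $\La$ on $V$ is determined by its $r+2$ scalars on the simple modules, and one further matrix entry on each of $V_0$ and $V_1$. So $\dim\La/M\leq r+4=\dim\Ga$. As $\Ga$ acts faithfully, $\La=\Ga\oplus M$.

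Every simple module is a composition factor of $V$, so $M\subseteq\rad\La$. Moreover $\Ga_\La\cong V$ is perfect, so $a<\infty$. Then $b<\infty$ by Theorem~\ref{gor}(iii). This proves (i) and (ii).

\emph{The functors.} Applying $\sfl$ to the minimal projective resolution of $S_0$ over $\Ga$ gives \eqref{res}. Hence $\LL\sfl\,S_0\cong T$. For $Y\in\Dsg(\La)$ and $n\in\mathbb Z$, adjunction gives
\[
\Hom_{\Dsg(\Ga)}(S_0,\ee Y[n])\cong\Hom_{\Dsg(\La)}\big((S_0,0),Y[n]\big).
\]
Taking $Y=T$ shows that $\ee T\cong S_0$ in $\Dsg(\Ga)$. But $\ee T\cong S_0\oplus\Lsg\FF(S_0)$. So $\Lsg\FF$ vanishes on the generator $S_0$, and hence is zero. As noted after Corollary~\ref{bimod}, this gives $\pd_{\Ga^e}M<\infty$. Since $\Ga^e$ is self-injective, $M$ is a projective bimodule. This proves (iii).

Taking $Y=(0,G)$ shows that $\ee Y=0$, although $Y\neq0$. This proves (iv).
\end{proof}

By Theorem~\ref{big}, this example also has $\lambda\FF'=0$, while $\lambda\ee$ is not an equivalence. So neither part (ii) nor part (iii) of \cite[Theorem B]{K} extends to all cleft extensions with nilpotent kernel and $a,b<\infty$. The construction is an existence proof, and we have not determined the dimension of $\La$.

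\end{document}
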